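\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[left=1in,top=1in,bottom=1in,right=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}

\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mut}{Mut}

\begin{document}

\title{A Short Proof of the Quadratic Equation for $C$-Vectors of Forks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ervin, Jackson, Lee and Nguyen proved that the $c$-vectors reached from a fork $Q$ by fork-preserving mutations satisfy an equation
$$\sum_{i=1}^n x_i^2+\sum_{1\le i<j\le n}\pm q_{ij}x_ix_j=1,$$
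where $q_{ij}$ counts the arrows of $Q$ joining $i$ and $j$.
We prove this by a single short induction that uses only the mutation rule; even sign-coherence is not assumed.
The signs in the equation are given explicitly, and the same induction handles mutation-cyclic quivers of rank 3.
\end{abstract}

\maketitle

\section{Introduction}

Quiver mutation and $c$-vectors come from the work of S.~Fomin and A.~Zelevinsky on cluster algebras \cite{FZ1,FZ4}.
The nonzero entries of a $c$-vector all have one sign, a deep fact known as sign-coherence \cite{DWZ}.
For an acyclic quiver much more is true: the $c$-vectors are, up to sign, the real Schur roots \cite{NC,ST}, so the Tits form takes the value $1$ on each of them.
K.-H.~Lee, K.~Lee and M.~Mills \cite{LLM} studied the analogous equations for quivers with oriented cycles, attaching a quadratic form to each linear ordering of the vertices.

Write $\Mut(P)$ for the set of quivers that can be reached from $P$ by mutations, and call $P$ \emph{mutation-infinite} when this set is infinite.
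T.~Ervin, B.~Jackson, K.~Lee and S.~D.~Nguyen \cite{EJLN} found such an equation in every connected mutation-infinite class.
The purpose of this note is to give a short proof of their result, which in its simplest form reads as follows.

\begin{Thm}[{\cite[Theorem 1.1]{EJLN}}]\label{thm-friendly}
Let $P$ be a connected mutation-infinite quiver on $n$ vertices.
There are infinitely many pairs $(Q,r)$, with $Q\in\Mut(P)$ and $r$ a vertex, having the following property.
Each $c$-vector of $Q$ produced by a reduced mutation sequence that does not begin with $r$ satisfies an equation
\begin{equation}\label{quad}
\sum_{i=1}^n x_i^2+\sum_{1\le i<j\le n}\pm q_{ij}x_ix_j=1,
\end{equation}
in which $q_{ij}$ counts the arrows of $Q$ joining $i$ and $j$.
\end{Thm}

The quivers $Q$ in question are M.~Warkentin's forks.
Let $B=[b_{ij}]$ be the skew-symmetric matrix of $Q$, so that $b_{ij}>0$ means there are $b_{ij}$ arrows $i\to j$.
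For a vertex $r$, put $Q^+(r)=\{u: b_{ru}>0\}$ and $Q^-(r)=\{v: b_{vr}>0\}$.

\begin{Def}[{\cite[Definition 2.1]{W}}]\label{def-fork}
A non-acyclic quiver $Q$ is a \emph{fork} with \emph{point of return} $r$ if
\begin{itemize}
\item $|b_{ij}|\ge2$ for all $i\ne j$;
\item $b_{uv}>\max(b_{ru},b_{vr})$ for all $u\in Q^+(r)$ and $v\in Q^-(r)$;
\item the full subquivers on $Q^+(r)$ and on $Q^-(r)$ are acyclic.
\end{itemize}
A mutation sequence for $Q$ is \emph{fork-preserving} if it is reduced and does not begin with $r$.
\end{Def}

\begin{Thm}[{\cite[Theorem 3.2]{W}}]\label{thm-warkentin}
If $P$ is connected and mutation-infinite, then $\Mut(P)$ contains a fork.
\end{Thm}

As in \cite{EJLN}, Theorem~\ref{thm-warkentin} serves only to deduce Theorem~\ref{thm-friendly} from the precise statement below.
The first assertion of that statement is \cite[Theorem 1.6]{EJLN}.
The second gives a simple rule for the signs, which a footnote in \cite{EJLN} notes the lack of.

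\begin{Thm}\label{thm-main}
Let $Q$ be a fork with point of return $r$, and let $\bw=[k_1,\dots,k_t]$ be fork-preserving.
Then all $c$-vectors obtained from $\bw$ satisfy an equation \eqref{quad}.
For $t\ge1$, one may take the sign $+$ on the terms $x_rx_v$ with $v$ in whichever of $Q^+(r)$, $Q^-(r)$ does not contain $k_1$, and the sign $-$ on all other mixed terms.
\end{Thm}

A quiver is \emph{mutation-cyclic} if its mutation class has no acyclic member.
Our induction also gives the next theorem, which \cite{EJLN} credits independently to A.~Seven.
R.~Akagi and Z.~Chen \cite{AC} have extended it to real skew-symmetrizable matrices of rank 3.

\begin{Thm}[{\cite[Theorem 1.7]{EJLN}}]\label{thm-rank3}
Each $c$-vector of a mutation-cyclic quiver on three vertices satisfies an equation \eqref{quad}.
\end{Thm}

The results of \cite{EJLN} on sign-vectors, Coxeter elements and $l$-vectors follow as well; see Section~\ref{sec-more}.

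To our knowledge, the only earlier proof of Theorem~\ref{thm-main} for general $n$ is the original one.
It shows that admissibility of generalized intersection matrices survives mutation of complete vortex-free quivers, and deduces the equation for auxiliary $l$-vectors.
It then matches $l$-vectors with $c$-vectors by a long case analysis, which rests on a sign theorem of Ervin \cite{E}.
We need none of these steps.
We write the vertices in a row, with a bar recording where the $c$-vectors change sign, and adapt the row to the vertex that will be mutated \emph{next}.
A mutation then just moves one vertex to an end of the row, and the arrows, the signs and the Gram matrix of the $c$-vectors are each checked in a few lines.

The ingredients have precedents.
Lemma~\ref{lem-arrows} is a form of Warkentin's mutation lemma \cite[Lemma 2.5]{W}, with the orderings of \cite[Lemma 3.4]{E}.
Inequalities between $c$-vectors were used to control their signs in \cite{E} and \cite{AC}, and in rank 3 the form of \cite{AC} already depends on the first mutation.
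Our bar behaves like a frozen vertex in the ice forks of A.~Burcroff and S.~Neville \cite{BN}.
For acyclic quivers, mutation of $c$-vectors by reflections, their Gram matrix, and their ordering by sign are due to D.~Speyer and H.~Thomas \cite{ST} and to Seven \cite{S}; see also \cite{FT,N}.
Read cyclically, our move is a proper mutation in the sense of Fomin and Neville \cite{FN}.
A similar ordering is derived from Ervin's theorem in \cite[Section 5]{EJLN}, and the signs in Theorem~\ref{thm-main} are implicit in \cite[Section 4]{EJLN}.
What we add is Definition~\ref{def-adapted}, an induction hypothesis that lets all of this be verified directly.

\section{Preliminaries}

\subsection{$C$-matrices}
Let $M=[\,B\ \ C\,]=[m_{ij}]$ be an $n\times 2n$ integer matrix with $B=[b_{ij}]$ skew-symmetric, and let $c_1,\dots,c_n$ be the rows of $C$.
The \emph{mutation} $\mu_k(M)=[m'_{ij}]$ at $k\in\{1,\dots,n\}$ is given by
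\begin{equation}\label{eqn-mut}
m'_{ij}=\begin{cases}-m_{ij}&\text{if $i=k$ or $j=k$,}\\
m_{ij}+\sgn(m_{ik})\max(m_{ik}m_{kj},0)&\text{otherwise.}\end{cases}
\end{equation}
It is an involution, and $\mu_k(-M)=-\mu_k(M)$.
Inequalities between vectors are meant entrywise.
By \eqref{eqn-mut},
\begin{equation}\label{eqn-cmut}
\text{if $c_k\ge0$, then}\quad c'_k=-c_k\quad\text{and}\quad c'_i=c_i+\max(b_{ik},0)\,c_k\quad(i\ne k).
\end{equation}

A mutation sequence $\bw=[k_1,\dots,k_t]$ is \emph{reduced} if consecutive entries differ.
If $B$ is the matrix of $Q$, mutating $[\,B\ \ \Id\,]$ at $k_1,\dots,k_t$ in turn gives a matrix $M^\bw=[\,B^\bw\ \ C^\bw\,]$.
The rows $c_i^\bw$ of $C^\bw$ are the \emph{$c$-vectors of $Q$ obtained from $\bw$}.

\subsection{Lists and quadratic forms}
A \emph{list} is a word that contains each vertex once, together with one bar, such as $3\,1\,4\,|\,2$.
We write $i\prec j$ when $i$ is to the left of $j$.
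Given a list $L$ and a matrix $M$, set
$$d_i=\begin{cases}c_i&\text{if $i$ is to the left of the bar,}\\-c_i&\text{if $i$ is to the right of the bar.}\end{cases}$$
For distinct vertices $k$ and $\ell$, let $L_{k,\ell}$ be the list obtained from $L$ by moving $k$ to the far left if $\ell\prec k$, and to the far right if $k\prec\ell$.

The initial matrix $B$ and an initial list determine the forms
\begin{equation}\label{eqn-form}
\Phi(x)=\sum_i x_i^2-\sum_{i\prec j}b_{ij}x_ix_j,\qquad (x,y)=\Phi(x+y)-\Phi(x)-\Phi(y).
\end{equation}
They stay fixed while the matrix and the list change.
Note that $(x,x)=2\Phi(x)$, and that $\Phi(x)=1$ is an equation of type \eqref{quad}.

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-friendly}}\label{sec-proof}

\begin{Def}\label{def-adapted}
A triple $(M,L,k)$, consisting of a matrix, a list and a vertex, is \emph{adapted} if:
\begin{enumerate}
\item[(P1)] $b_{ij}\ge2$ for $i\prec j$, except that for $i\prec k\prec j$ we require only $b_{ij}>-\max(b_{ik},b_{kj})$;
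\item[(P2)] $d_i\ge0$ for all $i$, except that when $k$ lies strictly between $i$ and the bar we require only $d_i\ge-d_k$;
\item[(P3)] $(d_i,d_i)=2$ for all $i$, and $(d_i,d_j)=-b_{ij}$ for $i\prec j$.
\end{enumerate}
\end{Def}

We show that if $(M,L,k)$ is adapted and $\ell\ne k$, then $(M',L',\ell)$ is adapted, where $M'=\mu_k(M)$ and $L'=L_{k,\ell}$.
Primes refer to $M'$ and $L'$.
Let $I$ and $J$ be the sets of vertices to the left and to the right of $k$ in $L$.
Condition (P1) includes
\begin{equation}\label{eqn-star}
b_{ik}\ge2\quad\text{and}\quad b_{kj}\ge2\qquad(i\in I,\ j\in J).
\end{equation}
Under \eqref{eqn-star}, mutation at $k$ leaves the entries of $B$ within $I$ and within $J$ unchanged, and
$$b'_{ki}=b_{ik},\qquad b'_{jk}=b_{kj},\qquad b'_{ij}=b_{ij}+b_{ik}b_{kj}\qquad(i\in I,\ j\in J).$$

\begin{Lem}\label{lem-arrows}
If $(M,L,k)$ satisfies \textup{(P1)}, then so does $(M',L',\ell)$.
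\end{Lem}

\begin{proof}
For $i\in I$ and $j\in J$ we have $b_{ik}b_{kj}\ge2\max(b_{ik},b_{kj})$, so (P1) gives
\begin{equation}\label{eqn-grow}
b'_{ij}>\max(b_{ik},b_{kj})\ge2.
\end{equation}
This settles all pairs not involving $k$.
If $\ell\in I$, then $k$ is first in $L'$; here $b'_{ki}\ge2$ for $i\in I$, while for $j\in J$ we have $k\prec'\ell\prec'j$ and $b'_{kj}=-b_{kj}>-b'_{\ell j}$ by \eqref{eqn-grow}.
If $\ell\in J$, then $k$ is last in $L'$; here $b'_{jk}\ge2$ for $j\in J$, while for $i\in I$ we have $i\prec'\ell\prec'k$ and $b'_{ik}=-b_{ik}>-b'_{i\ell}$.
\end{proof}

\begin{Lem}\label{lem-vectors}
If $(M,L,k)$ satisfies \eqref{eqn-star}, \textup{(P2)} and \textup{(P3)}, then $(M',L',\ell)$ satisfies \textup{(P2)} and \textup{(P3)}.
\end{Lem}

\begin{proof}
Negating $M$ and writing $L$ backwards does the same to $M'$ and $L'$.
It changes neither the vectors $d_i$, $d_i'$ nor any of the conditions.
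So we may assume that $k$ is to the left of the bar.
Then so is all of $I$, and the exception in (P2) applies exactly to $I$.
As $c_k=d_k\ge0$, rule \eqref{eqn-cmut} gives
$$d'_i=d_i+b_{ik}d_k\quad(i\in I),\qquad d'_j=d_j\quad(j\in J),\qquad
d'_k=\begin{cases}-d_k&\text{if }\ell\in I,\\ d_k&\text{if }\ell\in J.\end{cases}$$

\emph{Proof of} (P2).
We have $d'_i\ge-d_k+2d_k=d_k\ge0$ for $i\in I$, and $d'_j\ge0$ for $j\in J$.
If $\ell\in J$, then $d'_k\ge0$ too.
If $\ell\in I$, then $\ell$ lies between $k$ and the bar in $L'$, and $d'_k=-d_k\ge-d'_\ell$.

\emph{Proof of} (P3).
Since $(d_k,d_k)=2$, the reflection $x\mapsto x-(x,d_k)d_k$ preserves the form.
It sends $d_i$ to $d'_i$ for $i\in I$.
Hence $(d'_m,d'_m)=2$ for every vertex $m$, and (P3) persists for pairs within $I$ and pairs within $J$.
For $i\in I$ and $j\in J$,
$$(d'_i,d'_j)=-b_{ij}-b_{ik}b_{kj}=-b'_{ij},\qquad
(d_k,d'_i)=-b_{ik}+2b_{ik}=b'_{ki},\qquad
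(d_k,d'_j)=-b_{kj}=b'_{kj}.$$
The first equation is (P3) for the pair $i,j$, and the other two say that $(d_k,d'_m)=b'_{km}$ for all $m\ne k$.
If $\ell\in I$, then $k$ is first in $L'$ and $(d'_k,d'_m)=-b'_{km}$.
If $\ell\in J$, then $k$ is last in $L'$ and $(d'_m,d'_k)=b'_{km}=-b'_{mk}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The unit vectors satisfy \eqref{quad} for any signs, so let $t\ge1$.
Write $Q^+(r)$ and $Q^-(r)$ as words $U$ and $V$ in which all arrows point to the right.
The arrows between $U$ and $V$ go from $U$ to $V$.
Define $\Phi$ by \eqref{eqn-form}, using the initial list
$$L_0=\begin{cases}r\,U\,V\,|&\text{if }k_1\in U,\\ U\,V\,r\,|&\text{if }k_1\in V.\end{cases}$$
In the first case, the only pairs $i\prec j$ with $b_{ij}<2$ are $r\prec v$ for $v\in V$; they satisfy $r\prec k_1\prec v$ and $b_{rv}>-b_{k_1v}$ by Definition~\ref{def-fork}.
In the second case they are $u\prec r$ for $u\in U$; they satisfy $u\prec k_1\prec r$ and $b_{ur}>-b_{uk_1}$.
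So $([\,B\ \ \Id\,],L_0,k_1)$ satisfies (P1), and $\Phi$ has the signs stated in the theorem.
It also satisfies (P2) and (P3), because the $d_i$ are the unit vectors.

Choose any vertex $k_{t+1}\ne k_t$ and put $L_s=(L_{s-1})_{k_s,k_{s+1}}$ for $1\le s\le t$.
Applying the two lemmas $t$ times shows that $(M^\bw,L_t,k_{t+1})$ is adapted.
In particular $2\Phi(c_i^\bw)=(d_i,d_i)=2$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-friendly}]
By Theorems~\ref{thm-warkentin} and~\ref{thm-main}, it is enough to mutate any fork $Q$ into a fork with more arrows.
Take $k=k_1\ne r$ and $L=L_0$ as above.
Both $U$ and $V$ are nonempty, since $Q$ is not acyclic, and hence so are $I$ and $J$.
In $\mu_k(Q)$ the out-neighbors of $k$ form $I$ and the in-neighbors form $J$.
By (P1) and \eqref{eqn-grow}, $\mu_k(Q)$ is a fork with point of return $k$.
The only multiplicities that change are those between $i\in I$ and $j\in J$.
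They increase, because $b'_{ij}>b_{ij}$ and $b'_{ij}>\max(b_{ik},b_{kj})>-b_{ij}$.
\end{proof}

\section{Rank 3, sign-vectors and reflections}\label{sec-more}

Nothing in this section is needed for Theorems~\ref{thm-friendly} and~\ref{thm-main}.

\begin{proof}[Proof of Theorem~\ref{thm-rank3}]
Every quiver in the mutation class is an oriented triangle.
Its multiplicities are at least $2$, as is well known \cite{BBH}: if they were $1,y,z$ with $y\le z$, then mutating at the vertex shared by the first two sides would give an acyclic quiver.
So \eqref{eqn-star} holds whenever the vertices are ordered $i\prec k\prec j$ with $i\to k\to j$.
After mutation at $k$ the triangle is $k\to i\to j\to k$.
The ordering of $L_{k,\ell}$ is $k,i,j$ if $\ell=i$ and $i,j,k$ if $\ell=j$, so it is of the same kind with $\ell$ in the middle.
Now cancel repeated entries to make the sequence reduced, start from the list $i\,k_1\,j\,|$ with $i\to k_1\to j$, and apply Lemma~\ref{lem-vectors} at each step.
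\end{proof}

We next recall the reflections and $l$-vectors of \cite{LLM,EJLN}.
In the group $\langle s_1,\dots,s_n\mid s_i^2=1\rangle$, put $\br_i^{[\,]}=s_i$.
Writing $\bw[k]$ for $\bw$ followed by $k$, put
$$\br_i^{\bw[k]}=\begin{cases}\br_k^\bw\br_i^\bw\br_k^\bw&\text{if $b_{ik}^\bw c_k^\bw$ is nonzero and nonnegative,}\\ \br_i^\bw&\text{otherwise.}\end{cases}$$
Let $s_i$ act on $\ZZ^n$ as the reflection in the unit vector $e_i$ for the form \eqref{eqn-form}.
If $\br_i^\bw=gs_ig^{-1}$, then the \emph{$l$-vector} $l_i^\bw=g(e_i)$ is defined up to sign, and $\br_i^\bw$ acts as the reflection in $l_i^\bw$.

\begin{Cor}[{cf.\ \cite[Theorems 1.8, 1.10, 1.13 and Corollary 1.9]{EJLN}}]\label{cor-more}
Let $Q$ be a fork and $\bw$ a nonempty fork-preserving sequence, with $L_0,\dots,L_t$ as in Section~\ref{sec-proof}.
\begin{enumerate}
\item Each $c_i^\bw$ is sign-coherent. Its sign and the reflection $\br_i^\bw$ depend only on $\bw$ and the directions of the arrows of $Q$.
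\item Read $L_t$ cyclically, starting at the bar. The product of the $\br_i^\bw$ in this order equals the product of the $s_i$ in the order of $L_0$.
\item $l_i^\bw=\pm c_i^\bw$ for all $i$.
\end{enumerate}
\end{Cor}

\begin{proof}
Consider one step, from $(M,L,k)$ to $(M',L',\ell)$, and let $S$ be the set of vertices that $k$ separates from the bar.
By \eqref{eqn-star} and (P2), the reflections that get conjugated are exactly those indexed by $S$.

(1) We saw that $d'_m\ge0$ for $m\ne k$, that $d_k\ge0$, and that $c'_k=-c_k$.
So the lists determine the signs, as well as the sets $S$.
The list $L_0$ consists of the in-neighbors of $k_1$, then $k_1$, then its out-neighbors, each group ordered along its arrows.
Thus all the lists depend only on $\bw$ and the directions of the arrows, once $k_{t+1}$ is fixed.

(2) In the cyclic reading, $S$ is a block adjacent to $k$, and passing to $L'$ moves $k$ across this block.
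The product is unchanged, since $x\br=\br(\br x\br)$ and $\br x=(\br x\br)\br$ for an involution $\br$.

(3) By the proof of Lemma~\ref{lem-vectors}, the step reflects $c_i$ in $c_k$ for $i\in S$ and fixes the other $c$-vectors up to sign.
The $l$-vectors obey the same recursion, and both families start as the unit vectors.
\end{proof}

In \cite{EJLN} the $l$-vectors are always computed with the form that we attach to $k_1\in Q^-(r)$.
Our other form differs from it by the substitution $x_r\mapsto-x_r$.
So with either convention, $l$-vectors and $c$-vectors have the same entries up to sign.

\section{An example}

\begin{Exa}
Let $Q$ be the fork with $b_{12}=b_{13}=b_{23}=b_{41}=2$ and $b_{24}=b_{34}=3$.
Here $r=1$, $U=2\,3$ and $V=4$.
For sequences beginning with $3$, Theorem~\ref{thm-main} gives
$$\Phi(x)=x_1^2+x_2^2+x_3^2+x_4^2-2x_1x_2-2x_1x_3+2x_1x_4-2x_2x_3-3x_2x_4-3x_3x_4.$$
The table follows the sequence $[3,2,4,2]$, with the next vertex underlined and $k_5=1$.
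\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\bw$ & List & $c_1^\bw$ & $c_2^\bw$ & $c_3^\bw$ & $c_4^\bw$\\
\hline
$[\,]$ & $1\,2\,\underline{3}\,4\,|$ & $(1,0,0,0)$ & $(0,1,0,0)$ & $(0,0,1,0)$ & $(0,0,0,1)$\\
$[3]$ & $3\,1\,\underline{2}\,4\,|$ & $(1,0,2,0)$ & $(0,1,2,0)$ & $(0,0,-1,0)$ & $(0,0,0,1)$\\
$[3,2]$ & $3\,1\,\underline{4}\,|\,2$ & $(1,2,6,0)$ & $(0,-1,-2,0)$ & $(0,2,3,0)$ & $(0,0,0,1)$\\
$[3,2,4]$ & $3\,1\,|\,\underline{2}\,4$ & $(1,2,6,22)$ & $(0,-1,-2,0)$ & $(0,2,3,15)$ & $(0,0,0,-1)$\\
$[3,2,4,2]$ & $2\,3\,\underline{1}\,|\,4$ & $(1,2,6,22)$ & $(0,1,2,0)$ & $(0,2,3,15)$ & $(0,-9,-18,-1)$\\
\hline
\end{tabular}
\end{center}
All of these vectors satisfy $\Phi=1$.
The row $\bw=[3]$ shows the exception in (P2): the vector $d_3=c_3$ is negative, but $d_3\ge-d_2$.

The first mutation matters.
The sequence $[4,1]$ produces the $c$-vector $(4,1,0,3)$, on which $\Phi$ takes the value $33$.
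Reversing the signs of the three mixed terms that contain $x_1$, as Theorem~\ref{thm-main} prescribes, gives the value $1$.
\end{Exa}

\end{document}
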